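\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[body={152mm, 215mm}, a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\logpic}{LogPic}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\Ext}{Ext}

\newcommand{\Selphi}{\Sel^{\varphi}(E/K)}
\newcommand{\Selphihat}{\Sel^{\hat\varphi}(E'/K)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbf{G}_{\rm m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\ZZ/p\ZZ}

\begin{document}

\title{The class group pairing and $p$-descent via a cyclic cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
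\maketitle

\begin{abstract}
Gillibert and Wuthrich showed that descent by an isogeny with kernel $\mu_p$ computes the logarithmic class group pairing with a point of order $p$. We give a short proof, based on writing the isogeny as a cyclic cover inside the Poincar\'e bundle. It needs no integral model of the kernel, no sheaves of extensions and no arithmetic duality, and it removes their hypothesis on the places above $p$.
\end{abstract}

\section{Introduction}

Taylor's class-invariant homomorphism~\cite{t88} attaches ideal classes to the fibres of an isogeny. Consider an isogeny $\varphi\colon E\to E'$ of odd prime degree $p$ between elliptic curves over a number field $K$, and suppose that a point $P\in E'(K)$ generates the kernel of its dual. The fibre of $\varphi$ over $Q\in E'(K)$ is then a $\mu_p$-torsor $\kappa(Q)$. If the reduction is everywhere good, Kummer theory turns this torsor into an ideal class. By work of Agboola~\cite{a94}, that class is the value at $(P,Q)$ of the class group pairing of Mazur and Tate~\cite{mt}.

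To allow for bad reduction, Gillibert~\cite{gil5} constructed a pairing $\langle\cdot,\cdot\rangle^{\rm log}$ with values in a logarithmic class group of $X=\Spec(\OO_K)$. The central theorem of Gillibert and Wuthrich~\cite[Theorem~5.1]{gw} says that, for an explicit set $S_1$ of split multiplicative places with complement $U_1\subset X$, there are maps
\[
 E'(K)/\varphi(E(K)) \xrightarrow{\ \kappa\ } \Selphi \subset H^1(U_1,\mu_p) \xrightarrow{\ \rho\ } \logpic(X,S_1)[p]
\]
whose composite sends $Q$ to $\langle P,Q\rangle^{\rm log}$.

There are two things to prove, the inclusion and the identity, and they are treated by unrelated methods in~\cite{gw}. The inclusion comes from a study of $\varphi$ on N\'eron models, one reduction type after another, followed by a count of local points and by local duality. A hypothesis at $p$ enters there. For the identity, the authors refer to the argument of~\cite[Lemme~3.2]{gil1}, which is carried over to log schemes in~\cite[section~4]{gil6}. That argument realises the dual isogeny as a map of Ext sheaves on a small flat site. It describes the coboundary with the local-to-global spectral sequence, and compares it with Waterhouse's isomorphism $\Ext^1(G,\Gm)\simeq H^1(X,G^D)$ for a finite flat group scheme $G$~\cite{w}.

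Here both statements are deduced from one observation over $K$. The restriction $L$ of the Poincar\'e bundle to $\{P\}\times E'$ has trivial $p$-th power, and $E$ is the curve $s^{\otimes p}=1$ inside $L$. This holds because a regular function on $E$ is constant (Lemma~\ref{cover_lem}). Extending $L$ to a Weierstrass model gives the inclusion, by the same argument above $p$ and away from $p$. Writing the same equation in the logarithmic Poincar\'e bundle gives the identity (Theorem~\ref{main_thm}). From logarithmic geometry we quote only the facts needed to define the two sides.

The ingredients have precedents. Lemma~\ref{cover_lem} is a form of the classical construction of the Weil pairing and of the descent map; see~\cite[\S15, \S20]{mum} and~\cite[X.1]{sil1}. Gillibert and Levin~\cite[section~2.4]{gl} extend torsion line bundles to proper models in order to control the specialisations of $\mu_m$-torsors, and Lemma~\ref{unit_lem} applies this idea to a singular model. The logarithmic torsor in the proof of Theorem~\ref{main_thm} is Waterhouse's torsor for the constant group $\Zp$, written as an equation. Gillibert already remarks in~\cite[section~4]{gil6} that the coboundary can be lifted using only the biextension and a logarithmic Waterhouse isomorphism. Class pairings and isogenies are also studied by Buell and Call~\cite{bc}, whose arguments we have not been able to compare with ours. The contribution of this note is the short route to the whole theorem.

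The proof occupies sections~\ref{cover_sec} to~\ref{link_sec} and uses no result of~\cite{gw}. Section~\ref{descent_sec} is a complement which the proof does not need. It shows that the same lemmas also shorten the determination of the two Selmer groups in~\cite[Theorems~3.1 and~3.2]{gw}.

\subsection{Hypotheses}

We keep the first four hypotheses of~\cite{gw}.
\begin{itemize}
\item[] (Hyp 1) The prime $p$ is odd.
\item[] (Hyp 2) $\varphi\colon E\to E'$ is a $K$-isogeny of degree $p$, with dual $\hat\varphi$.
\item[] (Hyp 3) $\ker\hat\varphi=\langle P\rangle$ for some $P\in E'(K)$.
\item[] (Hyp 4) When $p=3$, the Kodaira types IV and IV$^*$ do not occur for $E$ or $E'$.
\end{itemize}
Their fifth hypothesis is used only in section~\ref{descent_sec}, where it is recalled.

\subsection{Notations}

For a finite place $v$, let $K_v$ be the completion, $\OO_v$ its valuation ring and $k_v$ its residue field. The normalised valuation is also written $v$. Let $c_v$ and $c'_v$ be the Tamagawa numbers of $E$ and $E'$. As in~\cite{gw}, put
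\[
 S_1=\{\,v : \text{the reduction at $v$ is split multiplicative and } c'_v>c_v\,\},\qquad U_1=X\setminus S_1 .
\]
The set $Z$ of bad places contains $S_1$. We write $\E'$ for the N\'eron model of $E'$ over $X$.

Cohomology without a subscript is fppf cohomology, and $F^\times/p$ means $F^\times/(F^\times)^p$. For a field $F$, we identify $x\in F^\times/p$ with the class in $H^1(F,\mu_p)$ of the torsor of $p$-th roots of $x$. For a finite set $S$ of finite places, restriction to the generic point gives the usual identification
\begin{equation}\label{h1_eq}
 H^1(X\setminus S,\mu_p)=\{\,x\in K^\times/p : v(x)\equiv 0 \pmod p\text{ for all finite }v\notin S\,\}.
\end{equation}

For a field $F\supset K$, the Kummer map $\kappa_F\colon E'(F)/\varphi(E(F))\hookrightarrow H^1(F,E[\varphi])$ sends $Q$ to the torsor $\varphi^{-1}(Q)$. We write $\kappa$ if $F=K$ and $\kappa_v$ if $F=K_v$. The group $\Selphi$ consists of the classes in $H^1(K,E[\varphi])$ which lie in $\img\kappa_v$ at every place.

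\section{The isogeny as a cyclic cover}\label{cover_sec}

Let $W$ be the Poincar\'e bundle on $E'\times E'$. We follow the sign convention of~\cite{gw}, so that its restriction to $\{R\}\times E'$ is isomorphic to $\OO((-R)-(O))$. It is a biextension~\cite[expos\'e~VII, \S2]{gro7}, and we use only the following part of that structure. There is a partial group law
\begin{equation}\label{law_eq}
 W_{R,Q}\otimes W_{R',Q}\xrightarrow{\ \sim\ }W_{R+R',Q},
\end{equation}
and there are trivialisations along $\{O\}\times E'$ and $E'\times\{O\}$. They agree at $(O,O)$, and the second is multiplicative for~\eqref{law_eq}.

Let $L$ be the restriction of $W$ to $\{P\}\times E'$. As $pP=O$, the law~\eqref{law_eq} gives an isomorphism $t\colon L^{\otimes p}\to\OO_{E'}$. For a vector $s$ of $L$ put $N(s)=t(s^{\otimes p})$, so that $N(\lambda s)=\lambda^pN(s)$. Then
\[
 Y=\{\,s\in L : N(s)=1\,\}
\]
is a $\mu_p$-torsor over $E'$. The trivialisation along $E'\times\{O\}$ gives a $K$-rational vector $e\in L_O$ with $N(e)=1$.

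Pull-back by $\varphi$ on $\pic^0$ is the map $\hat\varphi$~\cite[III.6.1]{sil1}, so $\varphi^*L$ is trivial. Let $g$ be its nowhere vanishing section with $g(O)=e$. Thus $g(R)$ is a non-zero vector in $L_{\varphi(R)}$. For $T\in E[\varphi](\overline K)$, the ratio $g(R+T)/g(R)$ is a regular function of $R\in E_{\overline K}$, hence a constant $\chi(T)$:
\begin{equation}\label{weil_eq}
 g(R+T)=\chi(T)\,g(R).
\end{equation}
This is the definition of the Weil pairing of $T$ with $P$, and $\chi$ is the map by which $E[\varphi]$ is identified with $\mu_p$.

\begin{lem}\label{cover_lem}
The map $\chi\colon E[\varphi]\to\mu_p$ is an isomorphism, and $g\colon E\to Y$ is an isomorphism of $\mu_p$-torsors over $E'$. Hence, for every field $F\supset K$, every $Q\in E'(F)$ and every non-zero $F$-rational vector $s\in L_Q$,
\begin{equation}\label{kummer_eq}
 \kappa_F(Q)=[Y_Q]=N(s)^{-1}\quad\text{in } H^1(F,\mu_p)=F^\times/p .
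\end{equation}
\end{lem}

\begin{proof}
The regular function $N\circ g$ on $E$ takes the value $1$ at $O$, hence everywhere. So $g$ maps $E$ to $Y$, and~\eqref{weil_eq} shows that $\chi$ is a Galois-equivariant homomorphism to $\mu_p$. If $\chi$ were trivial, $g$ would descend to a trivialisation of $L$, contrary to $P\neq O$. So $\chi$ is an isomorphism. Now $g$ is an equivariant map of torsors, hence an isomorphism too. Finally, $\lambda s$ lies in $Y_Q$ exactly when $\lambda^p=N(s)^{-1}$.
\end{proof}

\section{Local information on the Kummer map}\label{local_sec}

Fix a finite place $v$, which may divide $p$. Reduction of points refers to a minimal Weierstrass model $\mathcal C\subset\mathbb P^2_{\OO_v}$ of $E'$.

\begin{lem}\label{unit_lem}
If $P$ has non-singular reduction at $v$, then $\img\kappa_v\subset\OO_v^\times/p$.
\end{lem}

\begin{proof}
The scheme $\mathcal C$ is normal, being a hypersurface which is smooth over $\OO_v$ outside at most one closed point. Its special fibre is integral and is the divisor of a uniformiser $\pi$. The sections $-P$ and $O$ lie in the smooth locus, so $M=\OO_{\mathcal C}((-P)-(O))$ is a line bundle extending $L$. View $t$ as a rational section of $M^{\otimes -p}$. It has no zero or pole on the generic fibre, so its divisor is $m$ times the special fibre for some $m\in\ZZ$. Hence $\pi^{-m}t$ trivialises $M^{\otimes p}$ on all of $\mathcal C$.

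Any $Q\in E'(K_v)$ extends to an $\OO_v$-point of $\mathcal C$. A generator $s$ of $Q^*M$ then has $v(N(s))=m$. By~\eqref{kummer_eq}, $v(\kappa_v(Q))\equiv -m\pmod p$ for every $Q$. Taking $Q=O$ gives $m\equiv0\pmod p$.
\end{proof}

\begin{lem}\label{singular_lem}
If $P$ has singular reduction at $v$, then $v\in S_1$.
\end{lem}

\begin{proof}
The assumption gives $p\mid c'_v$. Unless the reduction is split multiplicative, we have $c'_v\leqslant4$, with $c'_v=3$ only for the types IV and IV$^*$~\cite[IV.9]{sil2}. By (Hyp~1) and (Hyp~4), the reduction is therefore split multiplicative. So $E'$ is a Tate curve: $E'(K_v)=K_v^\times/q^\ZZ$ with $c'_v=v(q)$, and the points with non-singular reduction are the classes of units~\cite[V.3--V.5]{sil2}.

Represent $P$ by $z$, with $z^p=q^j$. Then $p\nmid j$, for otherwise the unit $zq^{-j/p}$ would represent $P$. After changing the generator of $\langle P\rangle$ and its representative, we may assume $z^p=q$. Then $E\simeq E'/\langle P\rangle$ is the Tate curve with parameter $z$, and $c_v=v(z)=c'_v/p$.
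\end{proof}

\section{Selmer groups and class groups}\label{link_sec}

\subsection{The logarithmic pairing}

We recall the objects in the statement. For a finite set $S$ of finite places, let $X(\log S)$ be $X$ with the log structure defined by $S$. Write $H^1_{\rm kpl}$ for cohomology in the Kummer log flat topology, which refines the fppf topology.

\begin{enumerate}
\item[(a)] The group $\logpic(X,S)=H^1_{\rm kpl}(X(\log S),\Gm)$ is the group of divisors with rational coefficients on $S$ and integral coefficients elsewhere, modulo principal divisors~\cite[Th\'eor\`eme~3.1.3]{gil5}. In particular, pull-back makes $\logpic(X,S_1)$ a subgroup of $\logpic(X,Z)$.

\item[(b)] Restriction $H^1_{\rm kpl}(X(\log S),\mu_p)\to H^1(X\setminus S,\mu_p)$ is bijective~\cite[Proposition~3.2.1]{gil5}. Its inverse, followed by the map induced by $\mu_p\subset\Gm$, defines
\[
 \rho_S\colon H^1(X\setminus S,\mu_p)\longrightarrow\logpic(X,S)[p].
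\]
Both maps commute with pull-back, so $\rho=\rho_{S_1}$ is the restriction of $\rho_Z$.

\item[(c)] The biextension $W$ extends uniquely to a biextension $W^{\rm log}$ of $(\E',\E')$ by $\Gm$ for the Kummer log flat topology on $X(\log Z)$~\cite[Proposition~4.2.1]{gil5}. For $R,Q\in E'(K)=\E'(X)$, the element $\langle R,Q\rangle^{\rm log}\in\logpic(X,Z)$ is by definition the class of the $\Gm$-torsor $W^{\rm log}_{R,Q}$.
\end{enumerate}

\subsection{The connection with descent}

\begin{thm}\label{main_thm}
Assume {\rm(Hyp~1)--(Hyp~4)}. Then $\Selphi\subset H^1(U_1,\mu_p)$, and the composite
\[
 \psi\colon\ E'(K)/\varphi(E(K)) \xrightarrow{\ \kappa\ } \Selphi \longrightarrow H^1(U_1,\mu_p) \xrightarrow{\ \rho\ } \logpic(X,S_1)[p]
\]
satisfies $\psi(Q)=\langle P,Q\rangle^{\rm log}$ for every $Q\in E'(K)$.
\end{thm}

\begin{proof}
By Lemmas~\ref{unit_lem} and~\ref{singular_lem}, a Selmer class has valuation divisible by $p$ at each finite place outside $S_1$. By~\eqref{h1_eq}, this is the inclusion.

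Put $\mathcal L=W^{\rm log}_{P,Q}$. The law~\eqref{law_eq} for $W^{\rm log}$ gives $\mathcal L^{\otimes p}\simeq W^{\rm log}_{O,Q}=\Gm$. So $s\mapsto s^{\otimes p}$ is a map of sheaves $N\colon\mathcal L\to\Gm$ with $N(\lambda s)=\lambda^pN(s)$. Since units have $p$-th roots locally in the fppf topology,
\[
 \mathcal Y=\{\,s\in\mathcal L : N(s)=1\,\}
\]
is a $\mu_p$-torsor on $X(\log Z)$. The equivariant inclusion $\mathcal Y\subset\mathcal L$ shows that the $\Gm$-torsor it induces is $\mathcal L$.

As $W^{\rm log}$ extends the biextension $W$, the generic fibre of $\mathcal Y$ is $Y_Q$. Its class is $\kappa(Q)$ by Lemma~\ref{cover_lem}. By~\eqref{h1_eq}, the restriction of $\mathcal Y$ to $X\setminus Z$ also has class $\kappa(Q)$. The definitions (b) and (c) now give
\[
 \psi(Q)=\rho_Z(\kappa(Q))=[\mathcal L]=\langle P,Q\rangle^{\rm log}.\qedhere
\]
\end{proof}

\begin{rmq}
Only Lemma~\ref{singular_lem} uses (Hyp~1) and (Hyp~4). The theorem therefore holds for every prime $p$ and all reduction types if $S_1$ is replaced by the set of places where $P$ has singular reduction.
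\end{rmq}

\section{Complement on descent via $p$-isogeny}\label{descent_sec}

Theorem~\ref{main_thm} needs only an upper bound for $\img\kappa_v$. We now add a count of points to obtain the exact images, and then use duality as in~\cite{gw} to recover the Selmer groups.

Let $\omega$ and $\omega'$ be N\'eron differentials of $E$ and $E'$ at $v$, and put $a_v=v(\varphi^*\omega'/\omega)$. Since $\hat\varphi\varphi=[p]$, we have $0\leqslant a_v\leqslant v(p)$. The fifth hypothesis of~\cite{gw}, which holds whenever $p$ is unramified in $K$, is the following.
\begin{itemize}
\item[] (Hyp 5) At each $v\mid p$, either $a_v=v(p)$, or $a_v=0$ and $\mu_p(K_v)=1$.
\end{itemize}
Let $S_2$ consist of the places $v\mid p$ with $a_v=0$, together with the places $v\nmid p$ where the reduction is non-split multiplicative, or split multiplicative with $c_v>c'_v$. Put $U_2=X\setminus S_2$.

\begin{prop}\label{image_prop}
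Assume {\rm(Hyp~1)--(Hyp~5)}. The sets $S_1$ and $S_2$ are disjoint. The image of $\kappa_v$ is $K_v^\times/p$ for $v\in S_1$, trivial for $v\in S_2$, and $\OO_v^\times/p$ at all other finite places.
\end{prop}

\begin{proof}
Suppose first that $E'$ is a Tate curve over $K_v$, with parameter $q$. If $P$ has singular reduction, the proof of Lemma~\ref{singular_lem} shows that $\varphi$ is the map $x\mapsto x^p$ from $K_v^\times/z^\ZZ$ to $K_v^\times/z^{p\ZZ}$. Its cokernel is $K_v^\times/p$, so the injection $\kappa_v$ is onto. Here $a_v=v(p)$ and $v\in S_1\setminus S_2$. If $P$ has non-singular reduction, it is represented by a $p$-th root of unity, and $\varphi$ is the projection $K_v^\times/q^{p\ZZ}\to K_v^\times/q^\ZZ$. Then $\img\kappa_v$ is trivial, $a_v=0$ and $v\in S_2\setminus S_1$.

At all other places, $c_v$ and $c'_v$ are prime to $p$, and $\img\kappa_v\subset\OO_v^\times/p$ by Lemma~\ref{unit_lem}. Schaefer's formula~\cite[Lemma~3.8]{sch} and the structure of $\OO_v^\times$ give
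\[
 \#\img\kappa_v=(\#k_v)^{a_v}\cdot\#\mu_p(K_v)\cdot\frac{c'_v}{c_v},
 \qquad
 \#(\OO_v^\times/p)=(\#k_v)^{v(p)}\cdot\#\mu_p(K_v).
\]
The ratio $c'_v/c_v$ is $1$, because the other terms of the first formula are powers of $p$. If $v\notin S_2$, then $a_v=v(p)$ and the two orders agree.

If $v\in S_2$, then $a_v=0$ and it remains to see that $\mu_p(K_v)=1$. For $v\mid p$ this is (Hyp~5). For $v\nmid p$ the reduction is non-split multiplicative. The Galois module $E'[p]$ then has constituents $\varepsilon$ and $\mu_p\otimes\varepsilon$, where $\varepsilon$ is the unramified quadratic character. The point $P$ forces the second to be trivial, so $\mu_p\simeq\varepsilon$ has no non-trivial fixed point.
\end{proof}

\begin{thm}
Assume {\rm(Hyp~1)--(Hyp~5)}, and write ${}^\vee$ for the Pontryagin dual. There are exact sequences
\begin{gather*}
 0\to\Selphi\to H^1(U_1,\mu_p)\to\bigoplus_{v\in S_2}\OO_v^\times/p\to\Selphihat^\vee\to\Cl(\OO_{K,S_1})/p\to0,\\
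 0\to\Selphihat\to H^1(U_2,\Zp)\to\bigoplus_{v\in S_1}H^1(\OO_v,\Zp).
\end{gather*}
\end{thm}

\begin{proof}
Infinite places play no role as $p$ is odd. Under the perfect local pairing of $H^1(K_v,\mu_p)$ with $H^1(K_v,\Zp)$, the annihilator of $\OO_v^\times/p$ is the group $H^1(\OO_v,\Zp)$ of unramified characters. The annihilator of $A_v=\img\kappa_v$ is the image of the Kummer map of $\hat\varphi$~\cite[Lemma~2.4]{fisher}. By Proposition~\ref{image_prop}, $\Selphihat$ therefore consists of the characters which are unramified outside $S_2$ and trivial at $S_1$. This is the second sequence.

Let $B_v=K_v^\times/p$ for $v\in S_1$ and $B_v=\OO_v^\times/p$ otherwise. For local conditions $A_v\subset B_v$, unramified at almost all places, Poitou--Tate duality~\cite[Theorem~2.3.4]{mr} gives an exact sequence
\[
 0\to H_A\to H_B\to\bigoplus_vB_v/A_v\to (H_{A^\perp})^\vee\to (H_{B^\perp})^\vee\to0,
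\]
where each $H$ is the group of global classes satisfying the indicated conditions. Here $H_A$ and $H_{A^\perp}$ are the two Selmer groups, and $H_B=H^1(U_1,\mu_p)$. The group $H_{B^\perp}$ consists of the everywhere unramified characters which are trivial at $S_1$. By class field theory it is dual to $\Cl(\OO_{K,S_1})/p$. Proposition~\ref{image_prop} identifies the middle term, and we obtain the first sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a94}
Adebisi Agboola, \emph{A geometric description of the class invariant homomorphism}, J. Th\'eor. Nombres Bordeaux \textbf{6} (1994), 273--280.

\bibitem{bc}
Duncan A. Buell and Gregory S. Call, \emph{Class pairings and isogenies on elliptic curves}, J. Number Theory \textbf{167} (2016), 31--73.

\bibitem{fisher}
Tom Fisher, \emph{The Cassels--Tate pairing and the Platonic solids}, J. Number Theory \textbf{98} (2003), 105--155.

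\bibitem{gil1}
Jean Gillibert, \emph{Invariants de classes : le cas semi-stable}, Compos. Math. \textbf{141} (2005), 887--901.

\bibitem{gil5}
Jean Gillibert, \emph{Prolongement de biextensions et accouplements en cohomologie log plate}, Int. Math. Res. Not. IMRN (2009), no.~18, 3417--3444; arXiv:0902.0081.

\bibitem{gil6}
Jean Gillibert, \emph{Cohomologie log plate, actions mod\'er\'ees et structures galoisiennes}, J. Reine Angew. Math. \textbf{666} (2012), 1--33; arXiv:0905.1902.

\bibitem{gl}
Jean Gillibert and Aaron Levin, \emph{Pulling back torsion line bundles to ideal classes}, Math. Res. Lett. \textbf{19} (2012), 1171--1184; arXiv:1109.3723.

\bibitem{gw}
Jean Gillibert and Christian Wuthrich, \emph{The class group pairing and $p$-descent on elliptic curves}, arXiv:1110.4232. Numbering refers to the version of October 2011.

\bibitem{gro7}
Alexandre Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I} (SGA 7 I), Lecture Notes in Mathematics, vol.~288, Springer, 1972.

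\bibitem{mr}
Barry Mazur and Karl Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem{mt}
Barry Mazur and John Tate, \emph{Canonical height pairings via biextensions}, Arithmetic and geometry, Vol.~I, Progr. Math., vol.~35, Birkh\"auser, 1983, pp.~195--237.

\bibitem{mum}
David Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{sch}
Edward F. Schaefer, \emph{Class groups and Selmer groups}, J. Number Theory \textbf{56} (1996), 79--114.

\bibitem{sil2}
Joseph H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics, vol.~151, Springer, 1994.

\bibitem{sil1}
Joseph H. Silverman, \emph{The arithmetic of elliptic curves}, second ed., Graduate Texts in Mathematics, vol.~106, Springer, 2009.

\bibitem{t88}
Martin J. Taylor, \emph{Mordell--Weil groups and the Galois module structure of rings of integers}, Illinois J. Math. \textbf{32} (1988), 428--452.

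\bibitem{w}
William C. Waterhouse, \emph{Principal homogeneous spaces and group scheme extensions}, Trans. Amer. Math. Soc. \textbf{153} (1971), 181--189.

\end{thebibliography}

\end{document}
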